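\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\AC}{\operatorname{AC}}
\newcommand{\AS}{\operatorname{AS}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
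\newcommand{\cE}{\mathcal{E}}
\newcommand{\fo}{\mathfrak{o}}

\title{Torsion-free group actions on $\cO_\infty$-stable $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For poly-$\Z$ group actions absorbing an outer action on $\cO_\infty$,
Izumi and Matui proved that an asymptotic cocycle perturbation
gives rise to a cocycle conjugacy.
We extend their theorem to amenable, isometrically shift-absorbing actions
of all countable torsion-free groups with the Haagerup property.
The algebras are unital and separable, but need not be nuclear or simple.
The statement fails for every exact group with torsion,
and for groups with the Haagerup property
the finite subgroups are the only obstruction.
As an application, we give a topological criterion for
cocycle conjugacy via an asymptotically inner automorphism.
\end{abstract}

\tableofcontents

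\section{Introduction}

Group actions on simple nuclear $C^*$-algebras are now well understood
in several important cases.
Following Nakamura's work on $\Z$-actions \cite{Na},
Izumi and Matui \cite{IM1,IM2} classified
outer actions of poly-$\Z$ groups on Kirchberg algebras.
Gabe and Szab\'o \cite{GS} then classified amenable outer actions of
all countable groups on Kirchberg algebras by equivariant $KK$-theory.
Together with Meyer's work \cite{Me21},
this settled Izumi's conjecture for torsion-free amenable groups.
Pagliero and Szab\'o \cite{PS} treated equivariantly $\cO_2$-stable actions
on non-simple nuclear algebras.
Very recently Gardella \cite{Ga} classified amenable strongly outer actions
of groups with the Haagerup property
on unital, stably finite, classifiable algebras.

All of these classification theorems require nuclearity.
The main theorem of \cite{IM1}, Theorem A there, does not.
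It concerns two cocycle actions of a poly-$\Z$ group
on any unital separable $C^*$-algebra,
both absorbing an outer action on $\cO_\infty$.
It says that they are cocycle conjugate
as soon as one is an asymptotic cocycle perturbation of the other.
The proof is an induction on the Hirsch length.
The hypothesis is one-sided, and the introduction of \cite{IM1} leaves open
whether it suffices for other torsion-free groups.
To our knowledge the theorem has not been extended
beyond poly-$\Z$ groups for general algebras.
Our aim is to answer this question.

We work with the class $\AS(G)$ of cocycle actions which are amenable and
isometrically shift-absorbing (Definition \ref{defAS}).
For poly-$\Z$ groups it contains all the cocycle actions
covered by \cite[Theorem A]{IM1}.

\begin{thmA}[Corollary \ref{torsionfree} and Theorem \ref{torsion}]
Let $G$ be a countable torsion-free group with the Haagerup property.
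Let $(\alpha,u)$ and $(\beta,v)$ be cocycle actions in $\AS(G)$
on a unital separable $C^*$-algebra $A$.
Assume that unitaries $x_g\in C^b([0,\infty),A)$ satisfy
\[
\lim_{t\to\infty}\Ad x_g(t)(\alpha_g(a))=\beta_g(a),\qquad
\lim_{t\to\infty}x_g(t)\alpha_g(x_h(t))u(g,h)x_{gh}(t)^*=v(g,h)
\]
for all $g,h\in G$ and $a\in A$.
Then $(\alpha,u)$ and $(\beta,v)$ are cocycle conjugate
via an asymptotically inner automorphism.

If instead $G$ is an exact group with torsion,
there are genuine actions in $\AS(G)$ on $\cO_2$
which satisfy the assumption and are not cocycle conjugate.
\end{thmA}

Thus, among countable amenable groups,
the statement holds exactly for the torsion-free ones.
It covers, for example, $\mathbb{Q}$, $\Z\wr\Z$ and $\bigoplus_\N\Z$,
as well as amenable actions of free groups, surface groups
and Baumslag-Solitar groups.
The first part of Theorem A is a special case of the following result,
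in which torsion is allowed.
The terminology is explained in Section 2.2.

\begin{thmB}[Theorem \ref{main}]
Let $G$ be a countable group with the Haagerup property.
An asymptotic morphism between two cocycle actions in $\AS(G)$ is
equivalent to a cocycle conjugacy if and only if
this is true of its restriction to every finite subgroup of $G$.
\end{thmB}

Now suppose only that $\alpha_g$ and $\beta_g$ are
asymptotically unitarily equivalent for each $g$.
As in \cite{IM1}, one obtains a cocycle action on
the continuous asymptotic centralizer algebra $A_\flat$,
and obstruction classes $\fo^2$ and $\fo^3$.
One also obtains a $G$-space $X$ of projections
in $A_\flat\otimes\K(\ell^2(G))$,
whose homotopy groups are the $K$-groups of $A_\flat$.

\begin{thmC}[Theorem \ref{hfp} and Theorem \ref{lowdim}]
Let $G$ be a countable torsion-free group with the Haagerup property.
Let $(\alpha,u)$ and $(\beta,v)$ be cocycle actions in $\AS(G)$
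on a unital separable $C^*$-algebra $A$.
The following are equivalent.
\begin{enumerate}
\item They are cocycle conjugate via an asymptotically inner automorphism.
\item $\alpha_g$ and $\beta_g$ are asymptotically unitarily equivalent
for each $g\in G$, and there is a continuous equivariant map $EG\to X$.
\end{enumerate}
When $G$ has cohomological dimension at most three,
such a map exists if and only if $\fo^2=0$ and $\fo^3=0$.
\end{thmC}

This contains Theorems B and C of \cite{IM1},
which deal with Kirchberg algebras and Hirsch length two and three.
Kirchberg algebras are covered by \cite{GS};
the point of the present results is that neither nuclearity nor simplicity
is needed.
The Haagerup property enters only through Theorem \ref{BC},
and we do not know whether it can be dropped.

Our proof uses no Rohlin towers and no induction on the group.
It combines three ideas from earlier work.
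The first is averaging over isometries permuted by $G$,
due to Gabe and Szab\'o \cite{GS}.
The second is Phillips's method \cite{Ph} of building a split exact stable
functor out of asymptotic morphisms
and invoking the universal property of $KK$-theory.
The third is the reduction to finite subgroups
by the Higson-Kasparov theorem, as in \cite{Me21,GS,Ga}.
We apply these to $KK^G(\C,\cdot)$
with coefficients in relative commutants in path algebras.
The domain is then $\C$ rather than $A$,
and this is why $A$ need not be nuclear.

Section 2 contains the definitions and the results we quote.
In Section 3, we prove that homotopic asymptotic morphisms are equivalent,
and use this to replace asymptotic morphisms by morphisms.
In Section 4, we trivialize $2$-cocycles by means of $KK^G$-classes.
These two sections apply to all countable groups.
Theorem B is proved in Section 5 and Theorem C in Section 6.
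Section 7 contains the counterexamples for groups with torsion.

\section{Preliminaries}

\subsection{Notation and terminology}

Throughout, $G$ is a countable discrete group, $\N=\{1,2,\dots\}$,
and $\otimes$ is the maximal tensor product.
A $G$-algebra is a possibly non-separable $C^*$-algebra $C$
with a genuine action, and $C^G$ is its fixed point algebra.
As in \cite{IM1}, $A^\omega$ is the ultrapower of $A$,
$A_\omega=A^\omega\cap A'$, and
\[
A^\flat=C^b([0,\infty),A)/C_0([0,\infty),A),\qquad A_\flat=A^\flat\cap A'.
\]
We use the same letter for an element of $A^\flat$ and a lift of it.
Unitaries and projections are lifted to paths of unitaries and projections.
A homomorphism $A\to B$ and its extension $A^\flat\to B^\flat$
are also denoted by the same letter.
For a continuous map $\rho:[0,\infty)\to[0,\infty)$ with $\rho(t)\to\infty$,
we put $\rho^*a=a\circ\rho$.

Let $0<t_1<t_2<\cdots$ tend to infinity.
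A partition along $(t_k)_k$ is a sequence of continuous functions
$f_k:[0,\infty)\to[0,1]$ such that $\sum_kf_k^2=1$,
$f_1$ is supported in $[0,t_3]$,
and $f_k$ is supported in $[t_k,t_{k+2}]$ for $k\geq2$.

We use Cuntz's theorem \cite[Proposition 4.1.4]{Ro} in the following form.
If a $C^*$-algebra has a full properly infinite projection,
then each $K_0$-class is represented by such a projection,
uniquely up to Murray-von Neumann equivalence.

For $a\in C^\flat$ we consider two elements of $(C^\flat)^\flat$:
the constant path $\hat a$ with value $a$,
and the path $\check a:s\mapsto a(s)\in C\subset C^\flat$.

\begin{lemma}\label{diagonal}
Let $\Gamma$ be a countable set of endomorphisms of a $C^*$-algebra $C$, and
let $S\subset(C^\flat)^\flat$ be a separable $\Gamma$-invariant $C^*$-subalgebra.
There are a homeomorphism $\rho$ of $[0,\infty)$ and
a homomorphism $\Delta:S\to C^\flat$ commuting with $\Gamma$ such that
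$\Delta(\hat a)=a$ if $\hat a\in S$, and
$\Delta(\check a)=\rho^*a$ if $\check a\in S$.
\end{lemma}
\begin{proof}
Elements of $(C^\flat)^\flat$ are represented by functions $f(s,t)$
in the algebra $C^b([0,\infty),C^b([0,\infty),C))$.
Such a function represents zero if and only if
$\ep_f(s)=\limsup_t\lVert f(s,t)\rVert$ tends to zero.
Choose a separable $\Gamma$-invariant $C^*$-algebra $\tilde S$ of functions
which maps onto $S$.
We may assume that it contains the lifts $a(t)$ of $\hat a$
and $a(s)$ of $\check a$ for dense sets of the elements in question.
Let $(f_m)_m$ be dense in the kernel of $\tilde S\to S$.
By compactness, there is a strictly increasing sequence $t_n\to\infty$ with
\[
\lVert f_m(s,t)\rVert\leq\ep_{f_m}(s)+1/n
\quad\forall m\leq n,\ s\leq n+1,\ t\geq t_n.
\]
Take $\rho$ with $\rho(t_n)=n$.
The homomorphism $\tilde S\to C^\flat$ sending $f$ to $t\mapsto f(\rho(t),t)$
kills every $f_m$, and so induces $\Delta$.
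\end{proof}

\subsection{Cocycle actions and morphisms}

Cocycle actions are always on unital algebras.
They are normalized, and our conventions are
\[
\alpha_g\circ\alpha_h=\Ad u(g,h)\circ\alpha_{gh},\qquad
u(g,h)u(gh,k)=\alpha_g(u(h,k))u(g,hk).
\]
The following notion of morphism is Szab\'o's \cite{Sz}.

\begin{definition}
Let $(\alpha,u):G\curvearrowright A$ and $(\beta,v):G\curvearrowright B$
be cocycle actions.
\begin{enumerate}
\item A morphism $\Phi=(\phi,x):A\to B$ consists of
a unital homomorphism $\phi:A\to B$ and unitaries $x_g\in B$ such that
\[
\phi\circ\alpha_g=\Ad x_g\circ\beta_g\circ\phi,\qquad
\phi(u(g,h))=x_g\beta_g(x_h)v(g,h)x_{gh}^*.
\]
It is a cocycle conjugacy if $\phi$ is an isomorphism.
Composition is given by
$(\psi,y)\circ(\phi,x)=(\psi\circ\phi,(\psi(x_g)y_g)_g)$.
\item For $y\in U(B)$ we put
$y\cdot\Phi=(\Ad y\circ\phi,(yx_g\beta_g(y^*))_g)$.
\item An asymptotic morphism from $A$ to $B$ is a morphism $A\to B^\flat$.
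Two of them are equivalent, written $\Phi\sim\Phi'$,
if $\Phi'=y\cdot\Phi$ for some $y\in U(B^\flat)$.
\end{enumerate}
\end{definition}

We regard morphisms as asymptotic morphisms.
Composition with a morphism on either side preserves equivalence.
The assumption of Theorem A says that
$(\id,x)$ is an asymptotic morphism from $(\beta,v)$ to $(\alpha,u)$.

Let $\psi:A\to B^\flat$ be a unital homomorphism,
and let $z_g\in U(B^\flat)$ satisfy $z_1=1$ and
$\psi\circ\alpha_g=\Ad z_g\circ\beta_g\circ\psi$.
Put $D=B^\flat\cap\psi(A)'$ and
\[
\sigma_g=\Ad z_g\circ\beta_g,\qquad
w(g,h)=\psi(u(g,h))^*z_g\beta_g(z_h)v(g,h)z_{gh}^*.
\]
Then $w(g,h)\in D$, and $(\sigma,w)$ is a cocycle action on $D$.
We say that it is associated with $(\psi,z)$.
A trivialization of $(\sigma,w)$ is a family of unitaries $c_g\in D$ with
\[
c_g\sigma_g(c_h)w(g,h)=c_{gh}\quad\forall g,h\in G.
\]
This condition holds if and only if
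$(\psi,(c_gz_g)_g)$ is an asymptotic morphism.

\subsection{The class $\AS(G)$}

Let $(C,\gamma)$ be a unital $G$-algebra.
For a finitely supported function $\xi:G\to C$, put
$\lVert\xi\rVert_2=\lVert\sum_h\xi(h)^*\xi(h)\rVert^{1/2}$ and
$(g\xi)(h)=\gamma_g(\xi(g^{-1}h))$.
Consider the following two conditions.
\begin{itemize}
\item[(A)] There are finitely supported functions $\xi_k:G\to C$, $k\in\N$, with
$\sum_h\xi_k(h)^*\xi_k(h)=1$ and
$\lVert g\xi_k-\xi_k\rVert_2\to0$ for every $g\in G$.
\item[(S)] There are isometries $s_{i,h}\in C$, $(i,h)\in\N\times G$,
with mutually orthogonal ranges and $\gamma_g(s_{i,h})=s_{i,gh}$.
\end{itemize}

\begin{definition}\label{defAS}
An averaging algebra is a unital separable $G$-algebra $(\cE,\gamma)$
satisfying (A) and (S).
A cocycle action on a unital separable $C^*$-algebra $A$ belongs to $\AS(G)$
if the induced action on $A_\omega$ satisfies (A) and (S).
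\end{definition}

\begin{remark}\label{examples}
(1) For amenable $G$, condition (A) holds with scalar $\xi_k$.
For a poly-$\Z$ group, the class $\AC(\cO_\infty,\mu^G)$ of \cite{IM1}
does not depend on the outer action $\mu^G$ \cite[Lemma 5.2]{IM1}.
Taking for $\mu^G$ the action which permutes generators indexed by $\N\times G$,
we see that its members on separable algebras belong to $\AS(G)$.

(2) For $G\neq\{1\}$, condition (S) for $A_\omega$ is
isometric shift-absorption in the sense of \cite{GS}.
Indeed, from one orbit $(s_h)_h$ of isometries and $k\neq1$
we obtain $s_{i,h}=s_h^is_{hk}$.
For actions on Kirchberg algebras it is equivalent to outerness \cite{GS}.

(3) Suppose that a genuine action on $A$ satisfies (S) in $A_\omega$.
Then (A) for $A_\omega$ is equivalent to amenability.
We recall from \cite{OS} that amenability is equivalent to the existence of
finitely supported $\xi_n:G\to A$ with $\sum_h\xi_n(h)^*\xi_n(h)\to1$,
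$\lVert[\xi_n,a]\rVert_2\to0$ and $\lVert g\xi_n-\xi_n\rVert_2\to0$,
and that it forces $G$ to be exact when $A$ is unital.
So (A) implies amenability.
Conversely, given a finite set $K\subset G$ and $\ep>0$,
exactness provides unit vectors $\zeta_k\in\ell^2(G)$, $k\in G$,
supported in one finite set,
with $\lVert g\zeta_k-\zeta_{gk}\rVert<\ep$ for $g\in K$
\cite[Theorem 5.1.7]{BO}.
The functions $\eta_n(h)=\sum_k\zeta_k(h)s_{1,k}\xi_n(k)\in A^\omega$
have a common finite support.
They are asymptotically central and asymptotically normalized, and
$\limsup_n\lVert g\eta_n-\eta_n\rVert_2\leq\ep$ for $g\in K$.
A diagonal argument gives (A).

(4) The tensor product of a member of $\AS(G)$ with any cocycle action
on a unital separable algebra belongs to $\AS(G)$.
\end{remark}

\begin{lemma}\label{central}
Let $(\alpha,u):G\curvearrowright A$ be in $\AS(G)$.
There is an averaging algebra $\cE$ such that,
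for every separable subset $S\subset A^\flat$,
there is a unital equivariant homomorphism $\cE\to A_\flat\cap S'$.
\end{lemma}
\begin{proof}
Let $(f_k)_k$ be a partition along $t_k=k$.
From sequences representing the isometries in (S),
choose contractions $s^{(k)}_{i,h}\in A$
which are asymptotically central
and asymptotically satisfy the relations in (S) as $k\to\infty$.
We can arrange that $s^{(k+1)}_{i,h}$ asymptotically commutes
with each $s^{(k)}_{j,h'}$ and its adjoint.
The elements $v^{(k)}_{i,h}=s^{(k)}_{i+1,h}s^{(k+1)}_{1,h}$ are again
asymptotically central and asymptotically satisfy the relations in (S).
Moreover $v^{(k+1)*}_{j,h'}v^{(k)}_{i,h}\to0$,
because $s^{(k+1)*}_{j+1,h'}s^{(k+1)}_{1,h}\to0$.
Hence the elements $S_{i,h}=\sum_kf_kv^{(k)}_{i,h}$ satisfy (S) in $A_\flat$.

Let $\xi:G\to A_\omega$ be one of the functions in (A), and
suppose that $\lVert g\xi-\xi\rVert_2<\ep$ for $g$ in a finite set $K$.
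Choose $\xi^{(k)}:G\to A$ with the same support,
asymptotically central and asymptotically normalized,
such that $\lVert g\xi^{(k)}-\xi^{(k)}\rVert_2<\ep$ for $g\in K$.
Put
\[
\eta(h)=S_{1,h}\sum_{k\text{ odd}}f_k\xi^{(k)}(h)
+S_{2,h}\sum_{k\text{ even}}f_k\xi^{(k)}(h)\in A_\flat.
\]
Then $\sum_h\eta(h)^*\eta(h)=1$ and
$\lVert g\eta-\eta\rVert_2\leq\ep$ for $g\in K$.
So $A_\flat$ satisfies (A), and contains an averaging algebra $\cE$.

Fix lifts of dense sequences in $\cE$ and $S$.
The values of the latter on a bounded interval form compact subsets of $A$.
Therefore $\rho^*(\cE)$ commutes with $S$ if $\rho$ grows fast enough.
\end{proof}

\subsection{Equivariant $KK$-theory}

A functor $T$ from $G$-algebras to abelian groups is called stable
if $T(qCq)\to T(C)$ is bijective for every invariant projection $q\in M(C)$
such that $qCq$ is full in $C$.
The first assertion below is Higson's theorem \cite[Theorem 3.2.2]{Hi},
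applied to $T(C\otimes\,\cdot\,)$.
The second is Thomsen's \cite{Th}; see also \cite[Theorem 6.6]{Me00}.

\begin{theorem}\label{universal}
A split exact stable functor $T$ is homotopy invariant.
For each $d\in T(\C)$, there is a unique natural transformation
$KK^G(\C,\cdot)\to T$ on separable $G$-algebras which sends $1$ to $d$.
\end{theorem}

For a non-separable $G$-algebra $L$, we define $KK^G(\C,L)$ as
the inductive limit over separable invariant subalgebras.
The forgetful map is $\Res:KK^G(\C,L)\to K_0(L)$.
For a finite subgroup $H\subset G$, we write $K_*^H(L)=K_*(L\rtimes H)$.

\begin{theorem}[Higson-Kasparov, Meyer-Nest]\label{BC}
Suppose that $G$ has the Haagerup property.
\begin{enumerate}
\item If an equivariant homomorphism $\pi:L_1\to L_2$ induces
isomorphisms on $K^H_*$ for all finite subgroups $H$,
then $\pi_*:KK^G(\C,L_1)\to KK^G(\C,L_2)$ is bijective.
\item If $G$ is torsion-free and $L$ is separable, then the pull-back
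$KK^G(\C,L)\to RKK^G(EG;\C,L)$ is bijective.
Here $EG$ is a second countable locally compact model.
\end{enumerate}
\end{theorem}
\begin{proof}
By \cite{HK} and \cite[Theorem 8.5]{MN},
a morphism in $KK^G$ is invertible
if its restrictions to finite subgroups are invertible.
This applies to the Dirac morphism, and (2) follows from \cite[Theorem 7.1]{MN}.

For (1), suppose first that $L_1$ and $L_2$ are separable.
Let $\mathcal{B}_G\subset KK^G$ be the localizing subcategory
generated by the algebras $C_0(G/H)$ with $H$ finite.
Since $KK^G_*(C_0(G/H),\cdot)=K^H_*$,
the map $\pi$ induces an isomorphism on $KK^G_*(P,\cdot)$
for all $P\in\mathcal{B}_G$.
Brown representability \cite[Section 6]{MN} gives
$P\in\mathcal{B}_G$ and $d\in KK^G(P,\C)$
inducing isomorphisms on all $K^H_*$.
The restrictions of $P$ and $\C$ to a finite subgroup $H$ lie in $\mathcal{B}_H$,
so the restriction of $d$ is invertible.
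Hence $d$ is invertible and $\C\in\mathcal{B}_G$.

In general, note that $G$ has countably many finite subgroups,
and that $K^H_*$ is continuous and is countable on separable algebras.
Enlarging countably many times, we can thus include any two separable subalgebras
in separable invariant ones between which $\pi$ still induces
isomorphisms on all $K^H_*$.
\end{proof}

\section{Homotopy invariance}

In this section, we prove that an asymptotic morphism with
a constant underlying homomorphism is equivalent to a morphism
(Theorem \ref{constant}).

\subsection{Averaging}

The next lemma is a continuous form of the averaging argument of \cite{GS}.

\begin{lemma}\label{average}
Let $(\cE,\gamma)$ be an averaging algebra, let $C$ be a $C^*$-algebra,
and let $(r_h)_{h\in G}$ be a bounded family in $C^\flat$.
Suppose that we are given countably many relations of the forms
\begin{itemize}
\item[\rm(a)] $r_h^*br_h=a$ for all $h\in G$,
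\item[\rm(b)] $b\tau(r_h)b'=r_{gh}$ for all $h\in G$,
\end{itemize}
where $a\in C^\flat$, $b,b'\in M(C)^\flat$, $\tau\in\Aut(C)$ and $g\in G$.
Then there are $R_1,R_2\in(C\otimes\cE)^\flat$
satisfying the corresponding relations
\[
\text{\rm(a)}\ \ R_i^*(b\otimes1)R_j=\delta_{ij}\,a\otimes1,\qquad
\text{\rm(b)}\ \ (b\otimes1)(\tau\otimes\gamma_g)(R_i)(b'\otimes1)=R_i.
\]
\end{lemma}
\begin{proof}
Choose lifts of the $r_h$ bounded by a constant $M$, and put
\[
R_{i,k}(t)=\sum_hr_h(t)\otimes s_{2k+i,h}\xi_k(h),\qquad i=1,2,\ k\in\N.
\]
For any family $(d_h)_h$ in $C$ and any finitely supported $\eta:G\to\cE$,
orthogonality of the ranges gives
\[
\Bigl\lVert\sum_hd_h\otimes s_{n,h}\eta(h)\Bigr\rVert
\leq\sup_h\lVert d_h\rVert\,\lVert\eta\rVert_2.
\]
In particular $\lVert R_{i,k}(t)\rVert\leq M$.
The product $R_{i,k}(t)^*(b(t)\otimes1)R_{j,l}(t)$ is zero unless $(i,k)=(j,l)$.
In that case it is the finite sum
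$\sum_h(r_h^*br_h)(t)\otimes\xi_k(h)^*\xi_k(h)$,
which represents $a\otimes1$ under (a).
Under (b), we have
\[
(b\otimes1)(\tau\otimes\gamma_g)(R_{i,k})(b'\otimes1)
=\sum_hr_h\otimes s_{2k+i,h}(g\xi_k)(h)
\]
in $(C\otimes\cE)^\flat$,
and this is within $M\lVert g\xi_k-\xi_k\rVert_2$ of $R_{i,k}$.

Choose $t_k\to\infty$ so that, for $t\geq t_k$,
these assertions hold up to $1/k$ for the first $k$ relations.
If $(f_k)_k$ is a partition along $(t_k)_k$,
then $R_i=\sum_kf_kR_{i,k}$ has the required properties.
\end{proof}

Commutation with a unitary is a relation of the form (b),
with $g=1$ and $\tau=\id$.
Hence commutation with a separable unital $C^*$-subalgebra of $M(C)^\flat$
can be preserved as well.

\subsection{A split exact stable functor}

Fix an averaging algebra $\cE$,
and an asymptotic morphism $\Phi=(\phi,x)$ from $(A,\alpha,u)$ to $(B,\beta,v)$
with $A$ separable.
For a $G$-algebra $(C,\sigma)$ and $n\geq0$, put
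$C_n=B\otimes C\otimes\cE^{\otimes n}$.
Then $B^\flat$ acts on $C_n^\flat$ by multipliers.
Let
\[
\hat\beta_g=\Ad x_g\circ(\beta_g\otimes\sigma_g\otimes\gamma_g^{\otimes n}),
\]
\[
Q_n(C)=\{a\in C_n^\flat\mid[a,\phi(A)]=0,\ \hat\beta_g(a)=a\ \ \forall g\in G\}.
\]
The maps $a\mapsto a\otimes1$ embed $Q_n(C)$ into $Q_{n+1}(C)$.
Let $Q(C)$ be the inductive limit, and put $T(C)=K_0(Q(C))$.

\begin{proposition}\label{functor}
The functor $T$ is split exact and stable, and hence homotopy invariant.
\end{proposition}
\begin{proof}
Maximal tensor products and the functor $C\mapsto C^\flat$
preserve split exact sequences.
So do the passages to $Q_n$, to $Q$ and to $K_0$.

Let $q\in M(C)$ be an invariant projection such that $qCq$ is full.
Then $Q(qCq)=qQ(C)q$, and it suffices to show that this corner is full in $Q(C)$.
Let $a\in Q_n(C)$ be positive.
The algebra $C$ has an approximate unit of positive contractions
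which are finite sums $\sum_jc_j^*c_j$ with $c_j\in qC$.
Choose elements $u_k=\sum_jc_{k,j}^*c_{k,j}$ of it such that
$\lVert(1-\sigma_h(u_k))a(t)\rVert<1/k$
for $t\leq k+2$ and for the first $k$ elements $h$ of $G$.
Take an injection $\iota:\N\times\N\to\N$ and
a partition $(f_k)_k$ along $t_k=k$, and put
\[
r=\sum_kf_k\sum_jc_{k,j}\otimes s_{\iota(k,j),1}\in(C\otimes\cE)^\flat.
\]
We regard $r$ as an element of $C_{n+1}^\flat$, using the last copy of $\cE$.
It commutes with $B^\flat$, and it satisfies $qr=r$ and $r^*r=\sum_kf_k^2u_k$.

The elements $r_h=(\sigma_h\otimes\gamma_h)(r)a^{1/2}$
therefore commute with $\phi(A)$ and satisfy
\[
r_h^*r_h=a,\qquad qr_h=r_h,\qquad\hat\beta_g(r_h)=r_{gh}.
\]
Lemma \ref{average} gives $R\in Q_{n+2}(C)$ with $R^*R=a$ and $qR=R$.
As $RR^*\in qQ(C)q$, the element $a$ lies in the ideal generated by the corner.
Homotopy invariance follows from Theorem \ref{universal}.
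\end{proof}

\begin{proposition}\label{homotopy}
Suppose that $(\beta,v):G\curvearrowright B$ is in $\AS(G)$,
that $A$ is separable, and that $\phi:A\to B$ is a unital homomorphism.
Let $(\phi\otimes1,\tilde x)$ be an asymptotic morphism
from $A$ to $B\otimes C([0,1])$.
Then its evaluations $\Phi_0=(\phi,x^0)$ and $\Phi_1=(\phi,x^1)$
at the end points are equivalent.
\end{proposition}
\begin{proof}
Take $\cE$ as in Lemma \ref{central}, and construct $Q$ and $T$ from $\Phi_0$.
The unitaries $c_g=\tilde x_gx_g^{0*}$ commute with $\phi(A)$
and satisfy $c_g\hat\beta_g(c_h)=c_{gh}$.
Apply Lemma \ref{average} to $r_h=c_h^*$ and to $r_h=c_h$.
We get isometries $V,V'\in(B\otimes C([0,1])\otimes\cE)^\flat$
commuting with $\phi(A)$ such that
\[
\hat\beta_g(V)=Vc_g,\qquad\hat\beta_g(V')=c_g^*V'.
\]
Then $p=VV^*$ and $VV'$ belong to $Q_1(C([0,1]))$.
We indicate evaluation of these elements at $0$ and $1$ by subscripts.
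Since $c_g$ evaluates to $1$ at $0$, we have $V_0\in Q_1(\C)$.
Thus $[p_1]=[p_0]=[1]$ in $T(\C)$ by Proposition \ref{functor}.

The projection $p_1$ is full in $Q(\C)$,
since it dominates the range of the isometry $V_1V_1'$.
Lemma \ref{average} with $r_h=1$ gives
two isometries in $(\cE^\flat)^G$ with orthogonal ranges.
Placing them in a new copy of $\cE$,
we see that $p_1$ and $1$ are properly infinite in $Q(\C)$.
By Cuntz's theorem there is an isometry $Z\in Q_n(\C)$, for some $n$,
with $ZZ^*=p_1$.
The unitary $y=V_1^*Z\in(B\otimes\cE^{\otimes n})^\flat$
commutes with $\phi(A)$ and satisfies
$y\hat\beta_g(y^*)=x^1_gx_g^{0*}$, that is,
\[
yx^0_g(\beta_g\otimes\gamma_g^{\otimes n})(y^*)=x^1_g.
\]

By repeated use of Lemma \ref{central}, there is an equivariant homomorphism
$j:B\otimes\cE^{\otimes n}\to B^\flat$ which is the identity on $B$.
The induced map into $(B^\flat)^\flat$ sends $x^i_g$ to $\check x^i_g$.
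Lemma \ref{diagonal} now gives
$\Delta(j(y))\cdot\rho^*\Phi_0=\rho^*\Phi_1$ for a homeomorphism $\rho$.
Applying $(\rho^*)^{-1}$, we obtain $\Phi_0\sim\Phi_1$.
\end{proof}

The following theorem is deduced by a reparametrization argument,
modeled on Phillips's \cite{Ph};
compare \cite[Theorem 4.10]{Sz} for sequences.

\begin{theorem}\label{constant}
Suppose that $(\beta,v):G\curvearrowright B$ is in $\AS(G)$
and that $A$ is separable.
Every asymptotic morphism $\Phi=(\phi,x)$ from $A$ to $B$
with $\phi(A)\subset B$ is equivalent to a morphism.
\end{theorem}
\begin{proof}
For any continuous $\rho$ tending to infinity,
the unitaries $x_g((1-\lambda)t+\lambda\rho(t))$, $\lambda\in[0,1]$,
define a homotopy as in Proposition \ref{homotopy}.
So $\Phi\sim\rho^*\Phi$.

Fix a dense sequence $(a_i)_i$ in $A$ and an enumeration $(g_i)_i$ of $G$.
On pairs consisting of a homomorphism $A\to B$ and a family of unitaries in $B$,
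define
\[
d_n((\psi,z),(\psi',z'))=\max_{i\leq n}
\max\{\lVert\psi(a_i)-\psi'(a_i)\rVert,\lVert z_{g_i}-z'_{g_i}\rVert\}.
\]
The group $U(B)$ acts isometrically on such pairs.
Put $\Phi_t=(\phi,x(t))$.

We claim that for each $n$ there is $t_n$ with the following property.
Whenever $t_n\leq s<s'$, there is a continuous map $y:[s,s']\to U(B)$ with
\[
y(s)=1,\qquad d_n(y(t)\cdot\Phi_t,\Phi_s)\leq2^{-n}\quad\forall t\in[s,s'].
\]
Otherwise there are intervals $[s_k,s'_k]$ with no such map,
where $s'_k<s_{k+1}$ and $s_k\to\infty$.
Let $\rho$ be a nondecreasing continuous function equal to $s_k$ on $[s_k,s'_k]$,
and take $U\in U(B^\flat)$ with $U\cdot\Phi=\rho^*\Phi$.
Then
\[
\delta_k=\sup_{t\in[s_k,s'_k]}d_n(U(t)\cdot\Phi_t,\Phi_{s_k})\to0.
\]
The path $y(t)=U(s_k)^*U(t)$ satisfies
$d_n(y(t)\cdot\Phi_t,\Phi_{s_k})\leq2\delta_k$ on $[s_k,s'_k]$,
which is a contradiction for large $k$.

We may assume that $(t_n)_n$ increases strictly to infinity.
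Let $y_n$ be the path given by the claim on $[t_n,t_{n+1}]$,
and put $U(t)=y_1(t_2)\cdots y_{n-1}(t_n)y_n(t)$ on this interval.
Then $d_n(U(t)\cdot\Phi_t,U(t_n)\cdot\Phi_{t_n})\leq2^{-n}$ there.
Hence $U(t)\cdot\Phi_t$ converges pointwise,
and its limit is a morphism equivalent to $\Phi$.
\end{proof}

\section{Trivialization of $2$-cocycles}

In this section, we produce trivializations from classes in
$KK^G(\C,\cdot)$ (Proposition \ref{trivialize}).

\subsection{From $KK^G$ to invariant projections}

We call a $G$-algebra $L$ locally absorbing if there is
an averaging algebra $\cE$ with the following property.
The inclusion of each separable invariant subalgebra $C\subset L$
extends to an equivariant homomorphism $C\otimes\cE\to L$.
By iteration it then extends to $C\otimes\cE^\infty$,
where $\cE^\infty=\varinjlim\cE^{\otimes n}$.

Since $C_0([0,\infty),L)$ is contractible,
evaluation at $0$ induces a natural map
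\[
\mathrm{ev}:K_0((L^\flat)^G)\to K_0(L^\flat)
\cong K_0(C^b([0,\infty),L))\to K_0(L).
\]

\begin{lemma}\label{nu}
For locally absorbing $G$-algebras $L$, there are maps
\[
\nu_L:KK^G(\C,L)\to K_0((L^\flat)^G)
\]
with the following properties.
\begin{enumerate}
\item They are natural for equivariant homomorphisms between such algebras.
\item The class of $\C\to L$, $1\mapsto p$, is sent to $[p]$
for every projection $p\in L^G$.
\item $\mathrm{ev}\circ\nu_L=\Res$.
\end{enumerate}
\end{lemma}
\begin{proof}
For an averaging algebra $\cE$,
let $T_\cE$ be the functor of Section 3.2 with $A=B=\C$. Thus
\[
T_\cE(C)=\varinjlim_nK_0\bigl(((C\otimes\cE^{\otimes n})^\flat)^G\bigr).
\]
Let $\eta_\cE:KK^G(\C,\cdot)\to T_\cE$ be the natural transformation
sending $1$ to $[1]$.
Consider a separable $G$-algebra $C$, a class $\kappa\in KK^G(\C,C)$,
and an equivariant homomorphism $j:C\otimes\cE^\infty\to L$,
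where $\cE$ is any averaging algebra.
We claim that $j_*\eta_\cE(\kappa)\in K_0((L^\flat)^G)$ depends only on
the image of $\kappa$ in $KK^G(\C,L)$ under $c\mapsto j(c\otimes1)$.

Let $C'\subset L$ be a separable invariant subalgebra containing the range of $j$,
and let $j':C'\otimes\cE'^\infty\to L$ extend the inclusion.
The functor $C\mapsto T_{\cE'}(C\otimes\cE^\infty)$ is split exact and stable.
It receives two natural transformations from $KK^G(\C,\cdot)$.
One is $\eta_\cE$ followed by the map induced by
\[
((C\otimes\cE^{\otimes n})^\flat)^G\subset((C\otimes\cE^\infty)^\flat)^G.
\]
The other is the map induced by $c\mapsto c\otimes1$, followed by $\eta_{\cE'}$.
Both send $1$ to $[1]$, so they agree by Theorem \ref{universal}.
Applying $j'\circ(j\otimes\id)$, we get
\[
j_*\eta_\cE(\kappa)=j'_*\eta_{\cE'}(\kappa'),
\]
where $\kappa'$ is the image of $\kappa$ in $KK^G(\C,C')$.
Two sets of data with the same image in $KK^G(\C,L)$
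have the same $\kappa'$ when $C'$ is large enough.
This proves the claim.

As $L$ is locally absorbing, every class is such an image,
and we define its value under $\nu_L$ to be $j_*\eta_\cE(\kappa)$.
Property (1) follows by composing $j$ with the given homomorphism.
Property (2) follows from the naturality of $\eta_\cE$.
For (3), the natural transformations
$\mathrm{ev}\circ\eta_\cE$ and $(\,\cdot\otimes1)_*\circ\Res$
into $K_0(\,\cdot\otimes\cE^\infty)$ agree by Theorem \ref{universal},
and we apply $j$.
\end{proof}

\subsection{Stabilization}

In this subsection $(\sigma,w):G\curvearrowright D$ is
the cocycle action associated with a pair $(\psi,z)$ as in Section 2.2.
We assume that the domain of $\psi$ is separable
and that $(\beta,v)$ is in $\AS(G)$.
Let $\cE$ be the algebra given by Lemma \ref{central} for $(\beta,v)$.
Including $\psi(A)$ and the $z_g$ in the set $S$ of that lemma, we see that
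$\cE$ maps unitally and equivariantly into the commutant in $D$
of any separable subset of $D$.

We use the Packer-Raeburn stabilization \cite{PR}.
Put
\[
D^s=D\otimes\K(\ell^2(G)),\qquad e=1\otimes e_{1,1},\qquad
W_g=\sum_{k\in G}w(g,k)^*\otimes e_{gk,k}\in M(D^s).
\]
We identify $eD^se$ with $D$, and write $\sigma_g$ for $\sigma_g\otimes\id$.
The cocycle identity gives
\begin{equation}
W_g\sigma_g(W_h)w(g,h)=W_{gh},\label{eq:W}
\end{equation}
so $\sigma^s_g=\Ad W_g\circ\sigma_g$ makes $D^s$ a $G$-algebra.

If $c$ is a trivialization of $(\sigma,w)$, then
$D^c=D\otimes\K(\C\oplus\ell^2(G))$ is a $G$-algebra under
$\Ad(c_g\oplus W_g)\circ\sigma_g$.
It contains the invariant projection $e_0=1\oplus0$,
and it contains $D^s$ as a full invariant corner.
Both $D^s$ and $D^c$ are locally absorbing.
To see this, take a copy of $\cE$ in $D$ which commutes with
the matrix entries of the given separable subalgebra,
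with the $w(g,h)$ and with the $c_g$.

Let $L$ be $D^s$ or $D^c$.
We call a projection $p\in L^\flat$ large
if $Z^*pZ=e$ for some $Z\in L^\flat$.

\begin{lemma}\label{large}
\begin{enumerate}
\item A large projection is full and properly infinite in $L^\flat$.
If it is invariant, it is also full and properly infinite in $(L^\flat)^G$.
\item Every element of $K_0((L^\flat)^G)$ is the class of
a large invariant projection.
\end{enumerate}
\end{lemma}
\begin{proof}
We begin with two observations.
First, choose isometries $v_k\in D$ with orthogonal ranges,
indexed by the basis of the Hilbert space.
For $a\in L$, the sum $\Lambda(a)=\sum_k(v_k\otimes e_{1,k})a$ converges in norm,
and $\Lambda(a)^*\Lambda(a)=a^*a$.
Applying the linear isometry $\Lambda$ pointwise, we obtain the following.
\begin{itemize}
\item[(i)] Every positive element of $L^\flat$ is of the form $r^*r$ with $r=er$.
\end{itemize}
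Second, apply Lemma \ref{average} to the translates $r_h$ of an element $r$,
and return to $L$ by local absorption. This gives the following.
\begin{itemize}
\item[(ii)] If $a,b\in(L^\flat)^G$ and $r^*br=a$ for some $r\in L^\flat$,
then there are $R_1,R_2\in(L^\flat)^G$ with $R_i^*bR_j=\delta_{ij}a$.
\end{itemize}

(1) By (i), the properly infinite projection $e$ is full in $L^\flat$,
and every projection is equivalent to a subprojection of $e$.
This proves the first assertion.
Let $p$ be large and invariant, and let $a\in(L^\flat)^G$ be positive.
By (i) we have $a=r^*pr$ for some $r$.
By (ii) we have $R_i^*pR_j=\delta_{ij}a$ with $R_i$ invariant.
So $p$ is full, and the case $a=p$ shows that it is properly infinite.

(2) We first construct one large invariant projection,
using the scaling elements of Blackadar and Cuntz \cite{BC}.
Let $\ell$ be a proper length function on $G$, and put
\[
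a(t)=\sum_{k\in G}\Bigl(1-\frac{\ell(k)}{t+1}\Bigr)_+\otimes e_{k,k}.
\]
Since $\sigma^s_g(1\otimes e_{k,k})=1\otimes e_{gk,gk}$,
we have $a\in(L^\flat)^G$. Also $ae=e$.
Let $b=(2a-1)_+$ and $d=\min(2a,1)$, so that $db=b$ and $be=de=e$.
By (i), $d=r^*r=r^*br$ for some $r=er$.
Take $R_1,R_2$ as in (ii) and put $N_i=b^{1/2}R_i$.
Then $N_i^*N_j=\delta_{ij}d$ and $dN_i=N_i$.

It follows that $U=N_1+(1-d)^{1/2}$ is an isometry
in the unitization of $(L^\flat)^G$, and that $U^*N_2=0$.
The projection $p=1-UU^*$ lies in $(L^\flat)^G$ and satisfies
$(N_2e)^*p(N_2e)=e$, so it is large.
By (1) and Cuntz's theorem, each $K_0$-class is represented by
a full properly infinite projection.
Such a projection has a subprojection equivalent to $p$, and hence is large.
\end{proof}

\begin{proposition}\label{trivialize}
Let $\kappa\in KK^G(\C,D^s)$ satisfy $\Res\kappa=[e]$.
There is $V\in(D^s)^\flat$ such that $V^*V=e$ and
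$VV^*$ is an invariant projection of class $\nu_{D^s}(\kappa)$.
The elements $c_g=V^*W_g\sigma_g(V)$ form
a trivialization of $(\sigma,w)$ in $D^\flat$.
\end{proposition}
\begin{proof}
Represent $\nu_{D^s}(\kappa)$ by a large invariant projection $p$.
In $(D^s)^\flat$ it is equivalent to the constant projection $p(0)$,
and $[p(0)]=[e]$ in $K_0(D^s)$ by Lemma \ref{nu} (3).
Lemma \ref{large} (1) and Cuntz's theorem give $V$ with $V^*V=e$ and $VV^*=p$.
Since $p$ is invariant, $c_g$ is a unitary of $D^\flat$
and $Vc_g=W_g\sigma_g(V)$.
By \eqref{eq:W},
\begin{align*}
Vc_g\sigma_g(c_h)w(g,h)
&=W_g\sigma_g(W_h)\sigma_g(\sigma_h(V))w(g,h)\\
&=W_{gh}\sigma_{gh}(V)=Vc_{gh}.\qedhere
\end{align*}
\end{proof}

\section{Cocycle conjugacy}

In this section, we prove Theorem B.
The main step is the construction of a right inverse.

\begin{proposition}\label{rightinverse}
Let $G$ have the Haagerup property, and let
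$(\alpha,u):G\curvearrowright A$ and $(\beta,v):G\curvearrowright B$
be in $\AS(G)$.
Let $\Phi=(\phi,x):A\to B$ be a morphism whose restriction to
every finite subgroup is equivalent to a cocycle conjugacy.
Then there is a morphism $\Psi:B\to A$ with $\Phi\circ\Psi\sim\id$.
\end{proposition}
\begin{proof}
The hypothesis for the trivial subgroup gives an isomorphism $\psi:B\to A$
and $U\in U(B^\flat)$ with $\phi\circ\psi=\Ad U$ on $B$.
The unitaries $z_g=\psi(U^*x_g\beta_g(U))^*\in A^\flat$ satisfy
$\psi\circ\beta_g=\Ad z_g\circ\alpha_g\circ\psi$.
Put $z'_g=\phi(z_g)x_g$.
Let
\[
(\sigma,w):G\curvearrowright D_1=A_\flat,\qquad
(\sigma',w'):G\curvearrowright D_2=B^\flat\cap\phi(A)'
\]
be the cocycle actions associated with $(\psi,z)$ and $(\phi\circ\psi,z')$.
Then $\phi(D_1)\subset D_2$, $\phi\circ\sigma_g=\sigma'_g\circ\phi$
and $\phi(w(g,h))=w'(g,h)$.
So $\pi=\phi\otimes\id:D_1^s\to D_2^s$ is equivariant.
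The asymptotic morphism $U\cdot\id$ has underlying homomorphism $\phi\circ\psi$.
Hence
\begin{equation}
U\cdot\id=(\phi\circ\psi,(c'_gz'_g)_g)\label{eq:id}
\end{equation}
for a trivialization $c'$ of $(\sigma',w')$.

\emph{Step 1. The map $\pi$ induces an isomorphism on $K^H_*$
for every finite subgroup $H$.}
Write $\Phi|_H=y\cdot(\theta,m)$,
where $(\theta,m)$ is a cocycle conjugacy for $H$ and $y\in U(B^\flat)$.
Let $S\subset A^\flat$ be a separable $C^*$-subalgebra
containing $A$, the $z_g$ and the $w(g,h)$.
If $\rho$ grows fast enough, then $y_S=\rho^*y$ satisfies
\[
\Ad y_S\circ\theta=\phi\ \text{ on }S,\qquad
y_Sm_g\beta_g(y_S^*)=x_g\quad\forall g\in H.
\]
The isomorphism $\theta_S=\Ad y_S\circ\theta:A^\flat\to B^\flat$
maps $D_1$ onto $D_2$.
It sends $w(g,h)$ to $w'(g,h)$ for all $g,h\in G$,
and it intertwines $\sigma_g$ with $\sigma'_g$ for $g\in H$.
Thus $\theta_S\otimes\id:D_1^s\to D_2^s$ is an $H$-equivariant isomorphism.

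For $S\subset S'$, the unitary $y_{S'}y_S^*$ commutes with $\phi(S)$
and is fixed by $\Ad x_g\circ\beta_g$ for $g\in H$.
It therefore defines an $H$-invariant unitary multiplier of $D_2^s$,
which conjugates $\theta_S\otimes\id$ to $\theta_{S'}\otimes\id$.
So all the maps $\theta_S\otimes\id$ induce the same isomorphism on $K_*^H$.
Each class in $K^H_*(D_1^s)$ comes from a separable subalgebra,
on which $\pi$ agrees with some $\theta_S\otimes\id$.
Hence this isomorphism is $\pi_*$.

\emph{Step 2. The trivialization $c'$ lifts to $D_1^\flat$
up to a coboundary.}
Regard $\pi$ as a map into $L=D_2^{c'}$.
It still induces isomorphisms on all $K^H_*$.
By Theorem \ref{BC} (1), there is $\kappa\in KK^G(\C,D_1^s)$
such that $\pi_*\kappa$ is the class of the invariant projection $e_0$.
Since $\pi_*$ is injective on $K_0$ and $\pi_*[e]=[e_0]$,
we have $\Res\kappa=[e]$.
Let $V$ and $c$ be given by Proposition \ref{trivialize}, and put $p=VV^*$.

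By Lemma \ref{nu}, the large projections $\pi(p)$ and $e_0$
have the same class in $K_0((L^\flat)^G)$.
They are thus equivalent in $(L^\flat)^G$,
by Lemma \ref{large} and Cuntz's theorem.
Multiply an invariant partial isometry from $e_0$ to $\pi(p)$
on the right by the matrix unit from $e$ to $e_0$.
We get $Z\in(D_2^s)^\flat$ with
\[
Z^*Z=e,\qquad ZZ^*=\pi(p),\qquad W'_g\sigma'_g(Z)=Zc'_g,
\]
where $W'_g$ is defined from $w'$.
Then $Y=\pi(V)^*Z$ is a unitary of $D_2^\flat$, and
\begin{equation}
\phi(c_g)\sigma'_g(Y)=\pi(V)^*W'_g\sigma'_g(Z)=Yc'_g.\label{eq:lift}
\end{equation}

\emph{Step 3. Conclusion.}
Apply Lemma \ref{diagonal} to $C=A\oplus B$,
with $\Gamma$ consisting of the $\alpha_g\oplus\beta_g$
and the map $(a,b)\mapsto(0,\phi(a))$.
Let $S$ contain the $c_g$ and $Y$,
together with the constant paths given by $C$
and by $z_g$, $z'_g$, $c'_g$ and $w(g,h)$.
We obtain a trivialization $\bar c$ of $(\sigma,w)$ in $D_1$
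and a unitary $\bar Y\in D_2$ which still satisfy \eqref{eq:lift}.
Then $\Psi=(\psi,(\bar c_gz_g)_g)$ is an asymptotic morphism, and
by \eqref{eq:id},
\[
\Phi\circ\Psi=(\phi\circ\psi,(\phi(\bar c_g)z'_g)_g)
=\bar Y\cdot(\phi\circ\psi,(c'_gz'_g)_g)=\bar YU\cdot\id.
\]
By Theorem \ref{constant}, we may replace $\Psi$ with an equivalent morphism.
\end{proof}

The next lemma is the asymptotic Elliott intertwining argument;
see \cite[Section 4]{Sz}.
We include a short proof along the lines of \cite[Proposition 2.3.5]{Ro}.

\begin{lemma}\label{intertwine}
Let $A$ and $B$ be separable.
If morphisms $\Phi:A\to B$ and $\Psi:B\to A$ satisfy
$\Psi\circ\Phi\sim\id$ and $\Phi\circ\Psi\sim\id$,
then $\Phi$ is equivalent to a cocycle conjugacy.
\end{lemma}
\begin{proof}
Let $\phi$ and $\psi$ be the underlying homomorphisms.
Write $\Psi\circ\Phi=U\cdot\id$ and $\Phi\circ\Psi=V\cdot\id$.
Then $\phi$ is isometric, and $\phi(U)\cdot\Phi=V\cdot\Phi$.
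The unitary $Y=V^*\phi(U)$ satisfies
\[
Y\cdot\Phi=\Phi,\qquad Y^*bY=\phi(U^*\psi(b)U)\quad\forall b\in B.
\]
Fix a large $s$, and consider the path $y(t)=Y(s)^*Y(t)$ for $t\geq s$.
It starts at $1$, and $y(t)\cdot\Phi$ stays close to $\Phi$
on prescribed finite sets.
Moreover, the distance from $y(t)^*by(t)=Y(t)^*(Y(s)bY(s)^*)Y(t)$ to $\phi(A)$
tends to zero for every $b\in B$.

Let $(a_j)_j$ and $(b_j)_j$ be dense sequences in $A$ and $B$,
and enumerate $G$ as $(g_j)_j$.
We can thus choose inductively paths $y_n:[0,1]\to U(B)$ with $y_n(0)=1$,
and elements $a_{n,j}\in A$ for $j\leq n$, with the following properties,
where $P_n=y_1(1)\cdots y_n(1)$.
\begin{itemize}
\item $\lVert P_n^*b_jP_n-\phi(a_{n,j})\rVert<2^{-n}$ for $j\leq n$.
\item For every $t$, the morphism $y_n(t)\cdot\Phi$ is within $2^{-n}$ of $\Phi$
on $a_j$ and $g_j$ for $j\leq n$, and on $a_{m,j}$ for $j\leq m<n$.
\end{itemize}
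Put $P(t)=P_ny_{n+1}(t-n)$ for $t\in[n,n+1]$, with $P_0=1$.
Then $P(t)\cdot\Phi$ converges pointwise to a morphism $(\theta,c)$.
The map $\theta$ is isometric, and
$\lVert\theta(a_{n,j})-b_j\rVert\leq2^{1-n}$.
So $\theta$ is an isomorphism.
\end{proof}

\begin{theorem}\label{main}
Let $G$ be a countable group with the Haagerup property, and let
$(\alpha,u):G\curvearrowright A$ and $(\beta,v):G\curvearrowright B$
be in $\AS(G)$.
For an asymptotic morphism $\Phi$ from $A$ to $B$,
the following are equivalent.
\begin{enumerate}
\item $\Phi$ is equivalent to a cocycle conjugacy.
\item For every finite subgroup $H\subset G$,
the restriction $\Phi|_H$ is equivalent to a cocycle conjugacy.
\end{enumerate}
\end{theorem}
\begin{proof}
Only (2)$\Rightarrow$(1) needs proof.
By (2) for $H=\{1\}$, we may assume that the underlying homomorphism of $\Phi$
is an isomorphism $A\to B$.
By Theorem \ref{constant}, we may then replace $\Phi$
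with an equivalent morphism.
Proposition \ref{rightinverse} gives a morphism $\Psi$
with $\Phi\circ\Psi\sim\id$.

If $\Phi|_H$ is equivalent to a cocycle conjugacy $\Theta$,
then $\Theta\circ\Psi|_H\sim\id$, and so $\Psi|_H\sim\Theta^{-1}$.
Thus Proposition \ref{rightinverse} also applies to $\Psi$,
and gives a morphism $\Phi'$ with $\Psi\circ\Phi'\sim\id$.
Now $\Phi\sim\Phi\circ\Psi\circ\Phi'\sim\Phi'$,
whence $\Psi\circ\Phi\sim\id$.
Lemma \ref{intertwine} completes the proof.
\end{proof}

\begin{corollary}\label{torsionfree}
Let $G$ be a countable torsion-free group with the Haagerup property,
and let $(\alpha,u)$ and $(\beta,v)$ be cocycle actions in $\AS(G)$ on $A$.
Let $(x_g)_g$ be as in Theorem A.
Then there is a continuous map $y:[0,\infty)\to U(A)$ such that the limits
\[
\theta=\lim_{t\to\infty}\Ad y(t)\in\Aut(A),\qquad
c_g=\lim_{t\to\infty}y(t)x_g(t)\alpha_g(y(t)^*)
\]
exist and satisfy
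\[
\theta\circ\beta_g\circ\theta^{-1}=\Ad c_g\circ\alpha_g,\qquad
\theta(v(g,h))=c_g\alpha_g(c_h)u(g,h)c_{gh}^*.
\]
\end{corollary}
\begin{proof}
Apply Theorem \ref{main} to $(\id,x)$.
The only finite subgroup is $\{1\}$, and for it condition (2) is trivially true.
\end{proof}

For cocycle actions outside $\AS(G)$, the corollary applies
after tensoring with any action in $\AS(G)$, by Remark \ref{examples} (4).
This extends \cite[Theorem 6.5]{IM1} as well.

\section{Obstruction classes}

In this section, we prove Theorem C.
Let $G\neq\{1\}$ be a countable torsion-free group with the Haagerup property,
and let $(\alpha,u)$ and $(\beta,v)$ be cocycle actions in $\AS(G)$ on $A$.
We assume that $\alpha_g$ and $\beta_g$ are asymptotically unitarily equivalent
for each $g\in G$.
This is necessary for cocycle conjugacy via an asymptotically inner automorphism.

Choose $z_g\in U(A^\flat)$ with $z_1=1$ and $\Ad z_g\circ\alpha_g=\beta_g$ on $A$.
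Let $(\sigma,w)$ be the associated cocycle action on $D=A_\flat$.
It makes $K_n(A_\flat)$ a $G$-module, independently of the choice of $z$.

\subsection{Homotopy fixed points}

Consider the spaces
\[
Y=\{V\in D^s\mid V^*V=e\},\qquad X=\{VV^*\mid V\in Y\}
\]
with the norm topology.
For $V\in Y$, put $g*V=W_g\sigma_g(V)\in Y$.
Then $\sigma^s_g(VV^*)=(g*V)(g*V)^*$, so $G$ acts on $X$.
By \eqref{eq:W},
\begin{equation}
g*(h*V)=(gh*V)w(g,h)^*.\label{eq:star}
\end{equation}
Unless stated otherwise, $EG$ is the contractible free $G$-complex
with one $n$-simplex for each tuple $(g_0,\dots,g_n)\in G^{n+1}$.

\begin{theorem}\label{hfp}
The following are equivalent.
\begin{enumerate}
\item $(\alpha,u)$ and $(\beta,v)$ are cocycle conjugate
via an asymptotically inner automorphism.
\item There is a continuous equivariant map $EG\to X$.
\item The class $[e]$ lies in the image of $\Res:KK^G(\C,D^s)\to K_0(D^s)$.
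\end{enumerate}
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2).
A cocycle conjugacy from $(\beta,v)$ to $(\alpha,u)$ as in (1)
is equivalent to an asymptotic morphism with underlying homomorphism $\id$.
So $(\sigma,w)$ has a trivialization $c$.
For $\zeta\in EG$, let $\lambda_k(\zeta)$ be the sum of
the barycentric coordinates of $\zeta$ at the vertices equal to $k$.
Put
\[
V(\zeta)=\sum_{k\in G}\lambda_k(\zeta)^{1/2}c_k^*\otimes e_{k,1}\in Y.
\]
Since $w(g,k)^*\sigma_g(c_k^*)=c_{gk}^*c_g$, we have $g*V(\zeta)=V(g\zeta)c_g$.
Hence $\zeta\mapsto V(\zeta)V(\zeta)^*$ is continuous and equivariant.

(2)$\Rightarrow$(3).
By universality there is a continuous equivariant map $p$ into $X$
from a second countable locally compact model of $EG$.
Its range lies in a separable invariant subalgebra $L\subset D^s$.
The map $f\mapsto fp$ is an equivariant $C_0(EG)$-linear homomorphism
$C_0(EG)\to C_0(EG,L)$, and defines a class in $RKK^G(EG;\C,L)$.
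By Theorem \ref{BC} (2), this class is the pull-back of
some $\kappa\in KK^G(\C,L)$.
Restricting to a point $\zeta$ and to the trivial group,
we get $\Res\kappa=[p(\zeta)]$, whose image in $K_0(D^s)$ is $[e]$.

(3)$\Rightarrow$(1).
Proposition \ref{trivialize} gives a trivialization in $D^\flat$,
and Lemma \ref{diagonal} turns it into a trivialization $c$ in $D$.
Corollary \ref{torsionfree} applies to $x_g=c_gz_g$.
\end{proof}

\subsection{The classes $\fo^2$ and $\fo^3$}

The algebra $D$ contains a unital copy of $\cO_\infty$
commuting with any given separable subset.
As recalled in \cite[Section 7]{IM1}, it follows that
$U(J)/U(J)_0\cong K_1(J)$ for the ideal
$J=C_0(\R^{n-1})\otimes D$ of $C(S^{n-1})\otimes D$.
Thus $\pi_{n-1}(U(D))\cong K_n(D)$ for $n\geq1$.

The definitions of \cite[Sections 7.1 and 8.1]{IM1} make sense in our setting.
Let $\fo^2\in H^2(G,K_1(A_\flat))$ be the class of
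the $2$-cocycle $(g,h)\mapsto[w(g,h)]$.
If $\fo^2=0$, we can choose $z$ so that every $w(g,h)$ is connected to $1$.
Choose paths $\tilde w(g,h)$ in $U(D)$ from $1$ to $w(g,h)$.
The loops
\begin{equation}
\sigma_g(\tilde w(h,k))\tilde w(g,hk)\tilde w(gh,k)^*\tilde w(g,h)^*
\label{eq:loop}
\end{equation}
define a $3$-cocycle with values in $K_0(A_\flat)$.
Changing the paths by loops changes this cocycle by the corresponding coboundary
\cite[Lemma 8.1]{IM1}.
We write $\fo^3=0$ if its cohomology class vanishes for some choice of $z$.

When $A$ is a Kirchberg algebra and $\beta$ is a genuine action,
these are the conditions used in \cite{IM1}.
In that case an automorphism is asymptotically inner
if and only if it is $KK$-trivial \cite{Ph}.

\begin{theorem}\label{lowdim}
Suppose that $H^{n+1}(G,K_n(A_\flat))=0$ for all $n\geq3$.
Then $(\alpha,u)$ and $(\beta,v)$ are cocycle conjugate
via an asymptotically inner automorphism
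if and only if $\fo^2=0$ and $\fo^3=0$.
\end{theorem}
\begin{proof}
If they are cocycle conjugate in this way, we can choose $z$ with $w=1$.
For the converse, choose $z$ and $\tilde w$ so that
all the loops \eqref{eq:loop} are null-homotopic.
We verify condition (2) of Theorem \ref{hfp}.

The space $Y$ is contractible.
Indeed, take a strongly continuous path of isometries of $\ell^2(G)$
from the identity to an isometry with range orthogonal to $\delta_1$.
It deforms $Y$ into $\{V\mid eV=0\}$, which can be rotated to the point $e$.
The map $Y\to X$ is a principal $U(D)$-bundle.
Therefore $X$ is path connected, and
$\pi_n(X)\cong\pi_{n-1}(U(D))\cong K_n(D)$.
Up to sign, this isomorphism sends $p:S^n\to X$ to
$[p]-[p(*)]\in K_0(C_0(\R^n)\otimes D^s)$.
So $\pi_1(X)$ acts trivially on $\pi_n(X)$, and $G$ acts on it by $\sigma$.

By obstruction theory for the bundle $EG\times_GX\to BG$ \cite[Chapter VI]{Wh},
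the obstructions beyond the $3$-skeleton lie in the groups
$H^{n+1}(G,K_n(D))$ with $n\geq3$.
It is thus enough to construct an equivariant map on the $3$-skeleton of $EG$.

Write $[g_1|\cdots|g_n]$ for the simplex $(1,g_1,g_1g_2,\dots,g_1\cdots g_n)$.
For $n\leq3$ we construct maps $V[g_1|\cdots|g_n]:\Delta^n\to Y$,
starting from $V[\,]=e$.
On the $i$-th face with $i\geq1$,
the map is required to be the one already attached to that face.
On the $0$-th face it is required to have the form
\[
(g_1*V[g_2|\cdots|g_n])\,\tau,\qquad\tau:\Delta^{n-1}\to U(D).
\]
The maps $VV^*$ then fit together to give the desired equivariant map.
Since $Y$ is contractible, we only have to choose $\tau$
so that the prescriptions on the faces are compatible.

For $[g]$ we take $\tau=1$.
For $[g|h]$ we take $\tau=\tilde w(g,h)$,
which is compatible by \eqref{eq:star}.
For $[g|h|k]$, the other faces and \eqref{eq:star} prescribe $\tau$
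on the edges $(g,gh)$, $(gh,ghk)$ and $(g,ghk)$ as
\[
\tilde w(g,h),\qquad
\sigma_g(\tilde w(h,k))^*w(g,h)\tilde w(gh,k),\qquad
\tilde w(g,hk),
\]
respectively.
The concatenation of the first two paths is homotopic, with fixed end points,
to the pointwise product
$\sigma_g(\tilde w(h,k))^*\tilde w(g,h)\tilde w(gh,k)$.
This product is homotopic to the third path,
because \eqref{eq:loop} is null-homotopic.
So $\tau$ extends over $\Delta^2$.
\end{proof}

\begin{corollary}
\begin{enumerate}
\item If $G$ has cohomological dimension at most two,
then $(\alpha,u)$ and $(\beta,v)$ are cocycle conjugate
via an asymptotically inner automorphism if and only if $\fo^2=0$.
\item If $G$ is free, or if $A\cong A\otimes\cO_2$,
then they are always cocycle conjugate in this way.
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem \ref{lowdim}, it suffices to show that
$K_*(A_\flat)=0$ when $A\cong A\otimes\cO_2$.
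The embedding $\cO_2\to\cO_2\otimes\cO_2$, $a\mapsto a\otimes1$,
is asymptotically unitarily equivalent to an isomorphism \cite{Ph}.
Hence $A_\flat$ contains a unital copy of $\cO_2$.
After reparametrization, this copy commutes with
a given separable subalgebra $S\subset A_\flat$.
The inclusion of $S$ then factors through $S\otimes\cO_2$,
whose $K$-theory is zero.
\end{proof}

\section{Groups with torsion}

In this section, we prove the second part of Theorem A.
It shows that the finite subgroups cannot be ignored in Theorem \ref{main}.
We quote two results of Gabe and Szab\'o.
\begin{itemize}
\item An amenable action on a separable nuclear $C^*$-algebra is
$KK^G$-equivalent to an amenable, isometrically shift-absorbing action
on a stable Kirchberg algebra \cite[Theorem D]{GS}.
\item Let $\delta$ be an isometrically shift-absorbing action
on a Kirchberg algebra $M$.
An amenable action on a separable exact $C^*$-algebra embeds equivariantly
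into a perturbation of $(M\otimes\cO_2,\delta\otimes\id)$
by a cocycle in $U(1+M\otimes\cO_2)$ \cite[Theorem G]{GS}.
\end{itemize}

\begin{theorem}\label{torsion}
Let $G$ be a countable exact group which is not torsion-free.
There are actions $\alpha,\beta:G\curvearrowright\cO_2$ in $\AS(G)$
and an asymptotic morphism $(\id,x)$ from $\beta$ to $\alpha$,
such that $\alpha$ and $\beta$ are not cocycle conjugate.
\end{theorem}
\begin{proof}
Let $H\subset G$ be cyclic of order $m\geq2$.
Let $H$ act on $\cO_2$ by restricting the gauge action
to the $m$-th roots of unity.
Every spectral subspace contains an isometry,
so the crossed product is Morita equivalent to
the fixed point algebra $\cO_{2^m}$.
Hence $K_0^H(\cO_2)=\Z/(2^m-1)\neq0$.

Let $N$ be the induced $G$-algebra.
It is separable and nuclear, and its action is proper and hence amenable.
As a $C^*$-algebra it is $\bigoplus_{G/H}\cO_2$, which is $KK$-equivalent to $0$.
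Its restriction to $H$ has the $H$-algebra above as a direct summand,
so $K_0^H(N)\neq0$.
Take an amenable, isometrically shift-absorbing action $\delta$
on a stable Kirchberg algebra $M$ which is $KK^G$-equivalent to $N$.

Since $G$ is exact, it acts amenably on a compact metrizable space $\Omega$.
Apply the second quoted result to $C(\Omega)$,
and embed $\cO_2$ non-unitally into $\cO_\infty$.
We find that a cocycle perturbation of $\delta\otimes\id$
on $M\otimes\cO_\infty$ fixes a non-zero projection $q$.
The corner $q(M\otimes\cO_\infty)q$ is a unital Kirchberg algebra
which is $KK$-equivalent to $0$, so it is isomorphic to $\cO_2$.
Let $\beta$ be the action on this corner.
It is $KK^G$-equivalent to $N$, and so $K_0^H(\cO_2,\beta)\neq0$.
It is amenable and isometrically shift-absorbing,
and hence belongs to $\AS(G)$ by Remark \ref{examples}.

Take an isomorphism $\theta:\cO_2\otimes\cO_2\to\cO_2$,
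and put $\alpha_g=\theta\circ(\beta_g\otimes\id)\circ\theta^{-1}$.
Then $\alpha\in\AS(G)$ and $K_0^H(\cO_2,\alpha)=0$.
So $\alpha$ is not cocycle conjugate to $\beta$.
On the other hand, $\phi(a)=\theta(a\otimes1)$ intertwines $\beta$ with $\alpha$.
By \cite{Ph}, we have $\phi=\Ad U$ on $\cO_2$ for some $U\in U(\cO_2^\flat)$.
Then $U^*\cdot(\phi,1)$ is an asymptotic morphism of the form $(\id,x)$.
\end{proof}

\end{document}
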